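\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks

\begin{document}
\title{Critical Exponents of the $CP^{N-1}$ Model to Order $1/N^2$ at $2<d<4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical exponents $\eta$, $\nu$ and $\beta$ of the $CP^{N-1}$ model are calculated in closed form to second order in $1/N$ for arbitrary dimension $2<d<4$. The main step is an identity which reduces graphs with two gauge-field triangles to scalar ones. The results agree with the four-loop series for $\nu$ near $d=2$ and with the two-loop series near $d=4$. At $d=3$ they are compared with published Monte Carlo data.
\end{abstract}
\maketitle

The $CP^{N-1}$ model is the continuum theory of $SU(N)$ magnets in the Schwinger-boson representation \cite{Arovas}. Its large-$N$ critical point also describes the $N$-component Abelian Higgs model \cite{HLM} and enters the theory of deconfined transitions \cite{Senthil}. To first order in $1/N$ the exponent $\nu$ was found in Refs.~\cite{HLM,Hikami,VN}. The exponents $\eta$ and $\beta$ of the magnetic order parameter were obtained for $2<d<4$ by Irkhin, Katanin and Katsnelson \cite{IKK}, who noted that the corrections are large and that the next order is needed. Later work \cite{Kaul} extended the first-order calculation to other operators and matter fields. The review \cite{Review} quotes only first-order exponents, and the $1/N^2$ terms have been treated as fitting parameters \cite{BPV}.

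Second-order results are known for related theories. These include the $O(N)$ model \cite{VPH,DM}, fermionic QED and the fermion bilinears of the QED--Gross--Neveu model \cite{Gracey}, and three-dimensional scalar QED without the constraint field \cite{MT}. The $CP^{N-1}$ model contains both the gauge field and the constraint field. The triangle vertex which couples them is the main difficulty.

Here we obtain the $1/N^2$ corrections to both independent exponents for all $2<d<4$. The results are Eqs.~(\ref{f2})--(\ref{beta}). They are coefficients of the formal $1/N$ series, derived with the usual methods of perturbative field theory. We abbreviate
\[
n=d-1,\qquad \e=d-2,\qquad \delta=d-3,\qquad \eb=4-d .
\]
The following functions of $d$ will appear, $\psi$ being the digamma function:
\begin{align}
A_d&=\frac{\Gamma(d/2)\Gamma(2-d/2)\Gamma^2(d/2-1)}{2\Gamma(d-2)},\qquad
\Psi=\frac12\Big[\pi\cot\frac{\pi\e}2+\psi(\e)-\psi(1)\Big],\qquad
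T=\frac{3\e}4\big[\psi'(\e/2)-\psi'(1)\big],\nonumber\\
X&=\frac{\e}{\eb}\Big\{\Psi^2-\Psi+\frac14\Big[\psi'(\e)+\psi'(1)-\frac{\pi^2}{\sin^2(\pi\e/2)}\Big]\Big\}-\frac{2T}{\eb}.
\label{funcs}
\end{align}

The action for the $N$-component complex field $z$ is
\begin{equation}
{\cal S}=\int d^dr\,\big[\,|(\partial_\mu-iA_\mu)z|^2+\sigma(z^\dagger z-N/g)\big].
\end{equation}
We work at the critical point in the Landau gauge. The exponent $\eta$ is fixed by the renormalization of a traceless mass term, which is inserted only on the open $z$ line. The exponent $\nu$ is fixed by that of the vertex $\sigma z^\dagger z$, which is inserted on closed loops as well. We therefore assign a squared mass $u$ to the open line and $m^2$ to closed loops, and keep the terms linear in them. A dot denotes $\partial/\partial m^2$ at $m=0$, the $z$ loops being dimensionally regularized.

We normalize $z$ loops so that the massless bubble is $B_q=q^{d-4}$; then $\dot B_q=2\delta B_q/q^2$. Each remaining integration becomes $(NA_d)^{-1}\int q^{d-1}dq\,\langle\dots\rangle$, where the brackets denote the angular average. The propagators of the auxiliary fields are $D_\sigma$ and $D_AP_q$, with $P_q$ the transverse projector and
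\begin{equation}
D_\sigma(q)=-q^{4-d}(1-2\delta m^2/q^2),\qquad D_A(q)=nq^{2-d}(1-2nm^2/q^2).
\label{props}
\end{equation}
We cut off these propagators smoothly at a momentum $\Lambda$, which preserves gauge invariance. Write the inverse $z$ propagator as $l^2(1+\Sigma_l)+u(1+\Sigma_u)+m^2\Sigma_m$. Then
\begin{equation}
\frac{1+\Sigma_u}{1+\Sigma_l}\propto\Lambda^{f},\qquad
\frac{1+\Sigma_u+\Sigma_m}{1+\Sigma_l}\propto\Lambda^{f+h},\qquad
\eta=\e-2f,\qquad \nu^{-1}=\e-f-h ,
\label{def}
\end{equation}
where $f=\sum_jf_j(NA_d)^{-j}$ and $h=\sum_jh_j(NA_d)^{-j}$.

To extract $\Sigma_u-\Sigma_l$ we put $l^2=-u$, so that the open line has propagators $G_q=(q^2+2l\cdot q)^{-1}$. We expand to second order in $l$ and replace $l_\mu l_\nu$ by $\tau\delta_{\mu\nu}$, $\tau=-u/d$. The first-order integrand is
\begin{equation}
D_\sigma t_\sigma+D_At_A,\qquad t_\sigma=-q^{-2}(1+4\tau/q^2),\qquad t_A=n(1-4\tau/q^2).
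\label{first}
\end{equation}
It gives $f_1=4\e$ and $h_1=-2\delta-2n^3$, in agreement with Ref.~\cite{IKK}. The logarithmic coefficients of $\Sigma_u$ and $\Sigma_l$ separately are $-1$ and $-1-4\e$.

A second-order graph is an integral over two momenta ${\bf p},{\bf q}$, that is, over triangles with sides $p$, $q$ and $k=|{\bf p}+{\bf q}|$. We take $d$ generic, apply $\Lambda\partial_\Lambda$ and separate momentum regions \cite{BS}. If one side is small, the rest of the graph shrinks to a local operator inserted in a first-order graph. Marginal operators iterate the first-order renormalization. The others carry powers of $\Lambda$, and either shift the critical point or vanish. If all sides are of order $\Lambda$, we may expand in $l$, $u$ and $m^2$, and obtain an integrand $F$ of degree $-2d$. At fixed shape of the triangle, the differentiated cutoff factors integrate to unity over its size. The graph therefore contributes to $f_2$ or $h_2$ the finite part
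\begin{equation}
{\rm f.p.}\int_0^\infty q^{d-1}dq\,\langle F\rangle_{p=1}.
\label{fp}
\end{equation}
Here we exclude triangles whose shortest side is less than $e^{-\ell}$ times the momentum of a hard auxiliary line, and drop powers of $e^\ell$.

This relative cutoff could differ from a fixed lower cutoff by a finite term. That term is the logarithmic coefficient of a first-order graph with an inserted hard subgraph, whose auxiliary propagator is weighted by some function of its momentum. For any weight, however, the hard subgraphs add up to a gauge-invariant operator. Its marginal part only rescales $z$, $\sigma$ and $u$, which leaves $f_1$ and $h_1$ unchanged. Hence the difference vanishes in the sum of graphs, and for the same reason $\ell$ must cancel. Finally, expanding the logarithms of the ratios (\ref{def}) produces products of first-order integrals. They have no finite part and contribute
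\begin{equation}
\ell\,[(1+4\e)^2-1]\ \text{ to } f_2,\qquad -\ell\,h_1(h_1-2)\ \text{ to } h_2 .
\label{prod}
\end{equation}
Below $L=\ell+1/\e$, $\hat L=L+\frac12+1/\eb$ and $U=L+\Psi$.

All second-order graphs are generated by opening one $z$ loop in the vacuum integrand
\begin{align}
{\cal F}={}&D_\sigma(p)D_\sigma(q)W_{\sigma\sigma}+D_\sigma(p)D_A(q)W_{\sigma A}+D_A(p)D_A(q)W_{AA}\nonumber\\
&-\tfrac13C^2D_\sigma(p)D_\sigma(q)D_\sigma(k)-\tfrac14(\e V_\perp^2+V_\parallel^2)D_A(p)D_A(q)D_\sigma(k).
\label{vac}
\end{align}
The $W$'s are the contracted quartic vertices and $C$ is the scalar triangle. The components $V_\perp$ and $V_\parallel$ of the $\sigma AA$ vertex refer to polarizations normal to and lying in the plane of the momenta. Loops with an odd number of photons vanish. The opened loop may belong to a quartic vertex, to a propagator or to a triangle.

Opening a quartic vertex replaces the three $W$'s, respectively, by
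\begin{align*}
O_{\sigma\sigma}={}&-G_p^2G_k-G_pG_qG_k,\\
O_{\sigma A}={}&G_p^2\,\omega-4G_q^2G_k\,lP_ql-8G_pG_qG_k\,lP_q(l+p),\\
O_{AA}={}&4G_p^2\,\omega\,lP_pl-2G_k\,{\rm tr}P_pP_q+16G_pG_k\,lP_pP_q(l+p)+8G_pG_q\,lP_pP_ql\\
&-16G_pG_qG_k\,[lP_p(l+q)]\,[lP_q(l+p)],
\end{align*}
where $\omega=n-4G_k(l+p)P_q(l+p)$. Let $S$ be the squared sine of the angle between ${\bf p}$ and ${\bf q}$. At $p=1$ the expansion in $l$ gives
\begin{align}
O_{\sigma\sigma}&=-\frac{1+q^{-2}}{k^2}-2\tau\Big[\frac1{q^4}+\frac{2(4+q^{-2}+q^{-4})}{k^2}+\frac{3-2q^2+4q^{-2}-q^{-4}}{k^4}\Big],\nonumber\\
O_{\sigma A}&=n-\frac{4S}{k^2}+4\tau\Big[3n-\frac{n(1+q^{-2})^2+4S(2-q^{-2})}{k^2}-\frac{4S(1-q^2-q^{-2})}{k^4}\Big],\label{open}\\
O_{AA}&=-\frac{2(n-S)}{k^2}+4\tau\Big[n^2+\frac{2n}{q^2}+\frac{4n-2S(2n+1+q^{-2})}{k^2}-\frac{2n+2S(1+2q^2)}{k^4}\Big].\nonumber
\end{align}
For any function $F$ put $F(t)=\int_0^\infty dq\,q^{t-1}\langle F\rangle_{p=1}$. The finite part at $t_0$ is the constant Laurent coefficient. The pole $1/(t-t_0)$ is replaced by $\ell$ if it comes from small $q$ and by $-\ell$ if it comes from large $q$; also $\int dq/q=2\ell$. The transform of $k^{-2}$ is
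\begin{equation}
{\cal G}(t)=\frac{\Gamma(d/2)\Gamma(\e/2)\Gamma(t/2)\Gamma(1-t/2)}{2\Gamma(\frac{d-t}2)\Gamma(\frac{\e+t}2)} .
\end{equation}
The transforms of $k^{-4}$, $Sk^{-2}$ and $Sk^{-4}$ are ${\cal G}(t)$ times
\[
\frac{(2-t)(\eb-t)}{2\eb},\qquad \frac{n\e}{(d-t)(\e+t)},\qquad \frac{n(2-t)}{2(d-t)} .
\]
Multiplying (\ref{open}) by the propagators (\ref{props}) gives the first three rows of Table~\ref{t1}.

\begin{table}[h]
\caption{Graphs in which two or three auxiliary lines are attached to the open line.}
\label{t1}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{||c|c|c||}
\hline\hline
Lines & Contribution to $f_2$ & Contribution to $h_2$\\ \hline
$\sigma\sigma$ & $\frac8d\big[(1+\frac2d)(L+\frac1d)-\frac1{\eb}-\frac1{2\e}\big]$ & $4\delta\big[(1+\frac2d)L-\frac{\e}{d^2}\big]$\\
$\sigma A$ & $-\frac{8n^2}d(L+\frac2d)$ & $4n^3\ell-\frac{16n^2\e}d(\ell+\frac1d)$\\
$AA$ & $-\frac{4n^3}d\big[\frac{4n}dL-1+\frac2{\eb}-\frac1\e-\frac2d-\frac4{d^2}\big]$ & $8n^4\big[L-\frac1d(\ell+\frac1d)\big]$\\
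$\sigma\sigma\sigma$ & $\frac{8\delta}d\big[2L+\frac32+\frac2{\eb}-\frac1\e\big]$ & $8\delta^2\hat L-2\e T+\delta(2+\eb-\frac8{\eb})$\\
$\sigma AA$ & $\frac{4n^2}d\big[4nL-7-\e-\frac2\e+\frac{12}{\eb}\big]$ & $n^2[8\delta nL-6\e T+9\delta^2+\delta-16]$\\
\hline\hline
\end{tabular}
\end{table}

Opening a loop in a propagator changes $D_\sigma$ by $-2t_\sigma D_\sigma^2$ and $D_A$ by $-2t_AD_A^2/n$. Let $Q_\sigma$ and $Q_A$ be the variational derivatives of $\int{\cal F}$ with respect to $D_\sigma(p)$ and $D_A(p)$, taken at $p=1$. These graphs contribute
\begin{equation}
-\frac8d(Q_\sigma+n^2Q_A)\ \text{ to } f_2,\qquad
2(\dot Q_\sigma-4\delta Q_\sigma)-2n^2(\dot Q_A-4nQ_A)\ \text{ to } h_2 .
\label{ins}
\end{equation}
We label the terms by their internal lines:
$Q_\sigma=Q_\sigma^\sigma+Q_\sigma^A+Q_\sigma^{\sigma\sigma}+Q_\sigma^{AA}$ and $Q_A=Q_A^\sigma+Q_A^A+Q_A^{\sigma A}$.

Consider first the terms with one internal line. Put $\xi={\bf p}\cdot{\bf q}$. The four denominators of the crossed box have alternating sum $2\xi$. Under the angular average the scalar box therefore equals $-2Y$, where $Y=C/\xi$ is taken as a principal value. Let $J$ be the triangle in which the line between the vertices $p$ and $q$ is squared. Cancelling numerators against denominators and omitting terms odd in ${\bf q}$, we have
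\begin{align}
W_{\sigma\sigma}={}&\tfrac12(Y-J),\nonumber\\
W_{\sigma A}={}&(q^2+4m^2)J-4C-(2p^2+q^2+4m^2)Y-\e\delta B_p/(p^2+4m^2),\nonumber\\
W_{AA}={}&\tfrac12n\e(B_p+B_q)-\e B_k-\tfrac12(p^2+4m^2)(q^2+4m^2)J+2(p^2+q^2+4m^2)C\nonumber\\
&+\tfrac12(p^2+2q^2+4m^2)(2p^2+q^2+4m^2)Y .
\label{W}
\end{align}
Here the loop integrals still depend on $m^2$.

The transforms of $B_k$, $C$, $J$ and of their mass derivatives are two successive one-loop integrals. Writing $B(t)$ for the transform of $B_k$, one finds
\begin{align}
B(t)&={\cal G}(t)\frac{\Gamma(\frac{\e+t}2)\Gamma(\frac{\eb-t}2)\Gamma(\e)}{\Gamma(1-\frac t2)\Gamma(\e+\frac t2)\Gamma(\frac\e2)\Gamma(\frac{\eb}2)},&
\dot B(t)&=\frac{(t-2)(\eb-t)}{\eb}C(t),\nonumber\\
C(t)&=\frac{t+2\delta}{t-2}B(t),&
\dot C(t)&=\Big[t-4-\frac{(t-2)^2}{\eb}\Big]J(t),\\
J(t)&=\frac{t-2\eb}{t-4}C(t),&
\dot J(t)&=(t+2d-10)\Big[1-\frac{t^2-6t+12}{\eb(t-6)}\Big]J(t).\nonumber
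\end{align}
Integration by parts \cite{CT} gives, at $m=0$,
\begin{equation}
p^2q^2J=-\eb\,\xi C-\delta(B_p+B_q-B_k),
\label{ibp}
\end{equation}
and its permutations. Direct differentiation shows that squaring the line between $q$ and $k$ also gives $-q^{-2}[(1+q\partial_q)C+\delta B_k/k^2]$. Dividing these relations by $\xi$ and transforming, we obtain
\begin{align}
(t-2)Y(t)+(t-\eb)Y(t+2)&=(6-d-2t)C(t),\nonumber\\
\dot Y(t)&=2(d-6+t)Y(t)+(t-2)(t-\eb)J(t)/\eb .
\end{align}
The first is a functional equation of Kazakov's type \cite{Kazakov}. Its initial value is the known integral \cite{VPH}
\[
\int\frac{\pi^{-d}\,d^dl\,d^dq\;q^{-\e}}{l^2(l+p)^2(l+q)^2(l+p+q)^2}\bigg|_{p=1}
=\frac{3\Gamma(\e/2)\Gamma(1-\e/2)}{\Gamma(\e)}[\psi'(\e/2)-\psi'(1)],
\]
which means $Y(2)=-T/2$. For example, $C(2)=U$, $J(2)=\e/2-\delta U$, $Y(4)=1/\e-U$ and $Y(6)=(4U-3)/2d$. Substitution in (\ref{vac}) and (\ref{W}) yields
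\begin{align}
Q_\sigma^\sigma&=\frac{4U}d-\frac1\e-\frac2d+\frac4{d^2},\qquad Q_\sigma^A=n(Q_\sigma^\sigma-4U+T),\nonumber\\
Q_A^\sigma&=-\frac{2n\eb}{d^2\e},\qquad Q_A^A=n\Big(Q_A^\sigma+1+\frac4\e-T\Big),\nonumber\\
\dot Q_\sigma^\sigma&=2\delta\Big(\delta+\frac6d\Big)U-\delta T-\delta\e-10+\frac{33}d-\frac{36}{d^2}+\frac1{\eb},\nonumber\\
\dot Q_\sigma^A&=n\Big[\dot Q_\sigma^\sigma+2\delta(n\e-4)U+\delta\eb T+4-\frac{2\e\delta}{\eb}+n\e(5-2d)-4n\delta\Big],\label{Q}\\
\dot Q_A^\sigma&=-\frac{2n^2\e}dU+\delta T+\delta\e+4-\frac{17}d+\frac4{d^2}+\frac3{\eb},\nonumber\\
\dot Q_A^A&=n\Big[-\frac{2n^2\e(d+1)}dU+n^2(T+4)+2n\e^2+14-2\e-\frac{17}d+\frac4{d^2}-\frac9{\eb}\Big].\nonumber
\end{align}

For graphs with triangle vertices we use the angles $\theta_1,\theta_2,\theta_3$ opposite to $p,q,k$, as in the geometrical treatment of one-loop integrals \cite{DD}. With unit circumdiameter the sides are $s_i=\sin\theta_i$. Put
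\[
x_i=s_i^2,\quad x=x_1+x_2+x_3,\quad \zeta_i=\cot\theta_i,\quad \rho=s_1s_2s_3,\quad B_i=s_i^{-\eb},\quad H=\rho C,\quad \partial_{ij}=\partial_{\theta_i}-\partial_{\theta_j}.
\]
The integral (\ref{fp}) becomes $\av{\rho^{n}F}$, where $\av{\dots}=\Omega^{-1}\int d\theta_1d\theta_2\dots$ and $\Omega=\int_0^\pi\sin^\e\theta\,d\theta$. Relation (\ref{ibp}) and its companions take the form
\begin{equation}
\partial_{ij}H=\delta(B_i-B_j),\qquad \dot H=-2\eb H+2\delta\sum_i\zeta_iB_i .
\label{H}
\end{equation}

Let $M=s_1^as_2^bs_3^c$. The one-loop formula in dimension $a+b+c+2$ gives
\begin{equation}
a\av{\zeta_1M}=b\av{\zeta_2M}=c\av{\zeta_3M}=\Phi(a,b,c)\equiv
\frac{\sqrt\pi\,\Gamma(1+\frac a2)\Gamma(1+\frac b2)\Gamma(1+\frac c2)\Gamma(\frac{a+b+c+1}2)}
{\Omega\,\Gamma(1+\frac{a+b}2)\Gamma(1+\frac{b+c}2)\Gamma(1+\frac{a+c}2)} .
\label{Phi}
\end{equation}
Singular values are defined by shifting the exponents by small $t_i$ with $\sum t_i=0$ and replacing $1/t_i$ by $\ell$. Ratios $t_i/t_j$ cancel in every complete integral below. Boundary terms vanish by analytic continuation.

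The vector field ${\cal K}=\zeta_2\partial_{31}+\zeta_1\partial_{32}$ has zero divergence. Since $\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1=1$, it satisfies
\begin{equation}
{\cal K}M=[c-(a+b+c)\kappa]M,\qquad \kappa=\zeta_1\zeta_2 .
\label{K}
\end{equation}
For $a+b+c=0$ one integration by parts thus gives
\begin{equation}
\av{HM}=\frac{\delta}{abc}\big[a\Phi(a-\eb,b,c)+b\Phi(a,b-\eb,c)+c\Phi(a,b,c-\eb)\big].
\label{HM}
\end{equation}
From its limits, and from $\partial_{13}(\zeta_1x_1)=1-2x_1$, we find
\begin{align}
\av{H}&=T,&\av{Hx_2/x_1}&=-\delta\hat L,&\av{Hx_1}&=\frac T2+\frac{\delta\eb}{4\e},\label{lin1}\\
\av{HB_2x_2s_1^{-\e}}&=U,&\av{HB_2x_3s_1^{-\e}}&=L+\frac1{2\delta}-\frac1{\eb},&
\av{HB_2x_1s_1^{-\e}}&=\frac1{\eb}\Big(\frac\e{2\delta}-\e\Psi-2\delta A_d\Big).\label{lin2}
\end{align}

The $\sigma AA$ vertex is the transverse part of $8C_{\mu\nu}-2\delta_{\mu\nu}B_k$, where $C_{\mu\nu}$ is the triangle with two powers of the momentum flowing between the photons. Tensor reduction gives $V_\perp=2v/\rho$ and $V_\parallel=2y/s_3$. With $\chi=\zeta_1+\zeta_2=x_3/\rho$,
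\begin{align}
v&=(v_0-H)/\e,& v_0&=\textstyle\sum_i\zeta_ix_iB_i-\e\rho B_3,& \dot v&=-2H-2\delta B_3/\chi,\nonumber\\
y&=\kappa H+y_0,& y_0&=\chi B_3-\zeta_2B_1-\zeta_1B_2,& \dot y&=-2\eb\kappa H+2\delta(y_0+\zeta_3B_3).
\label{vy}
\end{align}
The trace of the vertex is $V=-(x+8m^2)C+2B_1+2B_2-2\e B_3$.

When a triangle is opened, the vertices $2C$, $V_\perp$ and $V_\parallel$ are replaced by the tree amplitudes
\[
\frac2{p^2q^2}\Big[1+4\tau\frac{p^2+q^2-\xi}{p^2q^2}\Big]+\text{cyclic},\qquad
O_\perp=-\frac4{k^2}-\frac{16\tau}{k^4}+8\tau\frac{p^2+q^2+k^2}{p^2q^2k^2},\qquad
O_\parallel=\frac{\xi O_\perp}{pq}+16\tau\frac{(p^2+q^2)S}{pqk^4}.
\]
The corresponding integrands in $\av{\dots}$, for $f_2$ and $h_2$ respectively, are
\begin{align*}
\sigma\sigma\sigma:&\quad -\frac4d\,\frac{x_3(3x_1+3x_2-x_3)}{x_1x_2}H, && 2x_3\Big(\dot H-2\delta H\sum_i\frac1{x_i}\Big),\\
\sigma AA:&\quad -\frac{4n^2}d\Big[\Big(\frac x{x_1x_2}-\frac2{x_3}\Big)\rho V+4(x_1+x_2)y\Big], && -2n^2\rho\Big[\dot V-\Big(\frac{2n}{x_1}+\frac{2n}{x_2}+\frac{2\delta}{x_3}\Big)V\Big].
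\end{align*}
They reduce to (\ref{Phi}) and (\ref{lin1}) by the identities $x^2=4\sum_{i<j}x_ix_j-4\rho^2$ and $2x_1\kappa=2x_1-1+(x_3-x_1)/x_2$. This gives the last two rows of Table~\ref{t1}.

There remain the polarization graphs with two triangles. Put $R=\e\chi v^2+\rho y^2$ and
\[
I_{ij}=\av{\rho H^2s_i^{-\e}/x_j},\quad \dot I=\av{2\rho H\dot Hs_1^{-\e}},\quad
R_{ij}=\av{Rs_i^{-\e}/x_j},\quad \dot R_i=\av{\dot Rs_i^{-\e}} .
\]
By (\ref{vac}),
\begin{align}
Q_\sigma^{\sigma\sigma}&=-I_{11},&\dot Q_\sigma^{\sigma\sigma}&=-\dot I+4\delta I_{12},\nonumber\\
Q_\sigma^{AA}&=-n^2R_{33},&\dot Q_\sigma^{AA}&=-n^2(\dot R_3-4nR_{31}),\label{AL}\\
Q_A^{\sigma A}&=2nR_{11},&\dot Q_A^{\sigma A}&=2n(\dot R_1-2nR_{12}-2\delta R_{13}).\nonumber
\end{align}
If $M$ does not contain $s_3$, Eq.~(\ref{H}) implies $a\av{H^2\zeta_1M}=-2\delta\av{HM(B_1-B_3)}$, and likewise for permuted indices. Now $\rho/x_1=x_2\chi$, $\rho/x_2=x_1\chi$ and $2\rho=\sum_i\zeta_ix_i$. All the scalar integrals therefore reduce to (\ref{HM}). For $I_{12}$ one takes $M=s_1^{\eb-t}s_2^t$ and lets $t\to0$, which produces $X$. We obtain
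\begin{align}
I_{11}&=-\delta(2L+\Psi)+\frac72-\e-\frac2\e-\frac1{\eb},\qquad
I_{12}=\delta X-\e\Psi+\frac1{\eb}+\frac1{2\delta},\nonumber\\
\dot I&=2\delta(T+1)-4\delta^2\Big(\hat L+\Psi+\frac1{\eb}\Big).
\label{I}
\end{align}

The gauge integrals can be reduced to these. From (\ref{H}), (\ref{K}) and (\ref{vy}), with $w=\delta\chi B_3-\zeta_1B_1-\zeta_2B_2$,
\[
{\cal K}H=\delta y_0,\qquad {\cal K}\kappa=\chi/\rho-1+\kappa^2,\qquad
{\cal K}y_0=(1+\eb)\kappa y_0+w,\qquad \chi v_0=-\rho(\kappa y_0+w).
\]
Substituting these four relations and comparing powers of $H$ proves the pointwise identities
\begin{align}
\e R&=\rho\big[\delta^{-1}({\cal K}+\delta\kappa)^2+1\big]H^2+\chi v_0^2+\eb\rho y_0^2,\label{key}\\
\tfrac14\dot R&=\rho\,[{\cal K}+(\delta-2)\kappa](\kappa H^2)+\rho H^2+\big(\tfrac12\delta xB_3+\rho w\big)H
+\delta\big[\rho y_0(y_0+\zeta_3B_3)-v_0B_3\big].\label{key2}
\end{align}
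We integrate (\ref{key}) against a monomial $M$ of degree $-d$, and (\ref{key2}) against one of degree $-\e$. Let $c_0$ be the exponent of $s_3$ in $M$. By (\ref{K}), the first-order differential operator in each identity then becomes the number $-(c_0+1)$.

The terms of (\ref{key}) without $H$ are integrated by (\ref{Phi}), so that
\begin{equation}
\e\av{RM}=\Big[1+\frac{(c_0+1)^2}\delta\Big]\av{\rho H^2M}+\sum_{i\le j}\Phi(a,b,c)E_{ij}.
\label{RM}
\end{equation}
In each term $(a,b,c)$ are the exponents of $Ms_i^\e s_j^\e$, and
\begin{align*}
E_{11}&=\frac{a+b}a\Big[\frac{a+c}{b+c+2}-\frac{a+c+1}b\Big],& E_{12}&=-\frac{2(c+1)(a+b)}{ab},\\
E_{33}&=1+\frac{\eb^2-2}c+\frac{\e\delta}{\e-c}-\frac\delta a-\frac\delta b,& E_{13}&=\frac{2(c-\delta)}a+\frac{2\delta}b .
\end{align*}
The entries $22$ and $23$ follow by $a\leftrightarrow b$. The shifts $t_i$ are to be kept in $c_0$ as well.

In (\ref{key2}) the coefficient of $H^2$ becomes $(c_0+1)\zeta_3x_3-c_0\rho$. Hence all the terms containing $H$ reduce to (\ref{lin1}) and (\ref{lin2}). The last term gives $\sum_{i\le j}\av{\rho MB_iB_j}E'_{ij}$, where $(a,b,c)$ are now the exponents of $MB_iB_j$ and
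\begin{align*}
E'_{11}&=1+\frac{(a+2)(c+2)}b,& E'_{12}&=2(c+1),\\
E'_{33}&=(c+2)(a+b+2)\frac{a+b}{ab}+\e\delta,& E'_{13}&=-\frac{2(c+2)(a+b+2)}b-\delta .
\end{align*}
Taking the limits we find
\begin{align}
R_{11}&=\frac{n\eb}{d\e},& R_{33}&=-n(2L+\Psi)+\frac{4n}\e-\frac3{\eb}-\frac\delta2,\nonumber\\
R_{12}&=X+\frac3{\eb}+\frac4\e-\frac\delta2,& R_{31}&=\delta X+\frac3{\eb}-\frac2\e-\frac\delta2,\nonumber\\
R_{13}&=X+\frac3{\eb}+\frac2\e+\frac1\delta-\frac12,& \dot R_3&=2\delta T-4\delta nU+2n-2\delta^2-\frac{2\delta\e(\e+4)}{\eb},\label{R}\\
\dot R_1&=2(T+\eb).\nonumber
\end{align}
The terms proportional to $A_d$ have cancelled. The poles at $\delta=0$ in $I_{12}$ and $R_{13}$ are multiplied by $\delta$ in (\ref{AL}). The sum is therefore regular at $d=3$, and we extend it there by continuity.

We now add (\ref{prod}), Table~\ref{t1} and (\ref{ins}), using (\ref{Q}), (\ref{AL}), (\ref{I}) and (\ref{R}). The logarithm $\ell$ cancels identically in $d$, as required. What remains is
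\begin{align}
f_2={}&8n\e T-\frac{8\e^2(d+1)}d\Psi+4d^2-88d+212-\frac{184}d+\frac{64}{d^2},\label{f2}\\
h_2={}&8\e(3n^3-n^2-4)X+4\e(n^5+n^4+n^3-n^2-4)\Psi-2\e(n^4+5n^3+16n^2+7n+7)T\nonumber\\
&-4n^6+3n^4+63n^3-133n^2-347n-1390+\frac{64}d+\frac{3888}{4-d}.\label{h2}
\end{align}
From (\ref{def}) and the scaling relation $\beta=\nu(\e+\eta)/2$ we have, up to $O(1/N^3)$,
\begin{align}
\eta&=(d-2)\Big(1-\frac8{NA_d}\Big)-\frac{2f_2}{(NA_d)^2},\\
\frac1\nu&=(d-2)\Big(1+\frac{2d(d-1)}{NA_d}\Big)-\frac{f_2+h_2}{(NA_d)^2},\\
\beta&=1-\frac{2(d^2-d+2)}{NA_d}+\frac{4d(d-1)(d^2-d+2)+h_2/(d-2)}{(NA_d)^2}.\label{beta}
\end{align}
The other exponents follow by scaling. Special cases are collected in Table~\ref{t2}.

\begin{table}[h]
\caption{Coefficients of $1/N$ and $1/N^2$. At $N=\infty$, $\eta=1/\nu=d-2$ and $\beta=1$. The outer columns show the leading terms in $\e$ and $\eb$.}
\label{t2}
\renewcommand{\arraystretch}{1.4}
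\begin{tabular}{||cc|c|c|c||}
\hline\hline
& & $d=2+\e$ & $d=3$ & $d=4-\eb$\\ \hline
$\eta$ & $1/N$ & $-4\e^2$ & $-32/\pi^2$ & $-16\eb+16\eb^2$\\
& $1/N^2$ & $12\e^3+3\e^4$ & $128(158-9\pi^2)/9\pi^4\approx10.10$ & $-80\eb+432\eb^2$\\ \hline
$1/\nu$ & $1/N$ & $2\e^2+3\e^3+\e^4$ & $48/\pi^2$ & $48\eb-76\eb^2$\\
& $1/N^2$ & $-4\e^3-\frac92\e^4$ & $-8(27344-2733\pi^2)/9\pi^4\approx-3.38$ & $2040\eb-7856\eb^2$\\ \hline
$\beta$ & $1/N$ & $-4\e-3\e^2$ & $-64/\pi^2$ & $-28\eb$\\
& $1/N^2$ & $18\e^2+24\e^3$ & $8(10688-935\pi^2)/3\pi^4\approx39.97$ & $-1040\eb$\\
\hline\hline
\end{tabular}
\end{table}

For $d=2+\e$ the functions (\ref{funcs}) are singular, but the brackets of separate graphs cancel so that $f_2$ and $h_2$ are $O(\e)$. The four-loop beta function of the $CP^{N-1}$ sigma model \cite{Four} is, in a suitable normalization,
\[
\e g-g^2-\frac2Ng^3-\Big(\frac3{2N}+\frac2{N^2}\Big)g^4-\Big(\frac1{3N}+\frac{13}{2N^2}+O(N^{-3})\Big)g^5 .
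\]
Its slope at the fixed point reproduces all the entries for $1/\nu$ in the table. At $N=2$ our formulas give $\eta=\e-2\e^2+3\e^3$ and $1/\nu=\e+\e^2+\e^3/2$. These are the three-loop results for the $O(3)$ model \cite{HB}. Thus the agreement with the Heisenberg model found in Ref.~\cite{IKK} extends to the next order in $\e$.

For $d=4-\eb$ we compare with the Abelian Higgs model. In the normalization of Ref.~\cite{Ihrig} its two-loop charged fixed point is
\[
\alpha=\frac{3\eb}N-\frac{54\eb^2}{N^2},\qquad
\lambda=\eb\Big(\frac1N-\frac{40}{N^2}-\frac{2000}{N^3}\Big)+\eb^2\Big(\frac{12}{N^2}+\frac{8040}{N^3}\Big),
\]
to the accuracy needed here. The two-loop mass renormalization gives
\[
1/\nu=2+3\alpha-(N+1)\big(\lambda+4\alpha\lambda-\tfrac54\lambda^2\big)-\tfrac1{12}(71N+15)\alpha^2 .
\]
This yields the $1/N^2$ coefficient $2040\eb-7856\eb^2$, as in the table. The one-loop expression $f=3\alpha-\lambda$ yields the term $-80\eb$ in $\eta$. None of these series was used in deriving (\ref{f2}) and (\ref{h2}).

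At $d=3$ we have $A_3=\pi^2/4$, $\Psi=0$, $T=\pi^2/4$ and $X=-2\pi^2/3$. Here $C=1/pqk$, and integrating directly in three dimensions gives the same totals. The graphs without photons give $1/\nu$ the second-order term $-32(16-27\pi^2)/[27\pi^4(2N)^2]$, which is the known $O(2N)$ value \cite{VPH}. The current-correlator coefficients $2Q_A^A/A_3\approx3.385$ and $2(Q_A^A+Q_A^\sigma)/A_3\approx3.025$ agree with Refs.~\cite{MT} and \cite{GLR}, respectively.

The second-order formula gives $\eta=0.886$ for $N=25$ and $0.829$ for $N=15$. The first-order values are $0.870$ and $0.784$, and the Monte Carlo values are $0.882(2)$ and $0.815(3)$ \cite{BPV}. For $\nu$ the agreement is poorer. Inverting the series for $1/\nu$ gives $0.841$ and $0.764$, against the Monte Carlo values $0.817(7)$ and $0.728(5)$. The $1/N^2$ coefficients of $\eta$ and $\nu$ are $10.10$ and $27.03$, whereas fits to data at $10\le N\le25$ gave $7.0(5)$ and $10.5(5)$ \cite{BPV}. Higher orders in $1/N$, or corrections to scaling in the data, must account for the difference. The present calculation does not decide between them.

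In summary, we have obtained the critical exponents of the $CP^{N-1}$ model to order $1/N^2$ in the whole range $2<d<4$. They contain only $A_d$, trigonometric functions and the first two polygamma functions, and they match the known expansions at both ends of the range. At $d=3$ the second-order corrections to $\eta$ and $\beta$ are opposite in sign to the first-order ones. They are too large for the truncated series to be useful at $N=2$.

\begin{thebibliography}{99}
\bibitem{Arovas} D. P. Arovas and A. Auerbach, Phys. Rev. B {\bf 38}, 316 (1988); N. Read and S. Sachdev, Phys. Rev. B {\bf 42}, 4568 (1990).
\bibitem{HLM} B. I. Halperin, T. C. Lubensky, and S.-K. Ma, Phys. Rev. Lett. {\bf 32}, 292 (1974).
\bibitem{Senthil} T. Senthil, A. Vishwanath, L. Balents, S. Sachdev, and M. P. A. Fisher, Science {\bf 303}, 1490 (2004).
\bibitem{Hikami} S. Hikami, Prog. Theor. Phys. {\bf 62}, 226 (1979).
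\bibitem{VN} A. N. Vasil'ev and M. Yu. Nalimov, Teor. Mat. Fiz. {\bf 56}, 15 (1983).
\bibitem{IKK} V. Yu. Irkhin, A. A. Katanin, and M. I. Katsnelson, Phys. Rev. B {\bf 54}, 11953 (1996), arXiv:cond-mat/9703011.
\bibitem{Kaul} R. K. Kaul and S. Sachdev, Phys. Rev. B {\bf 77}, 155105 (2008); S. Benvenuti and H. Khachatryan, JHEP {\bf 05}, 214 (2019).
\bibitem{Review} C. Bonati, A. Pelissetto, and E. Vicari, arXiv:2410.05823.
\bibitem{BPV} C. Bonati, A. Pelissetto, and E. Vicari, Phys. Rev. B {\bf 105}, 085112 (2022), arXiv:2201.01082.
\bibitem{VPH} A. N. Vasil'ev, Yu. M. Pis'mak, and Yu. R. Khonkonen, Theor. Math. Phys. {\bf 47}, 465 (1981).
\bibitem{DM} S. E. Derkachov and A. N. Manashov, Nucl. Phys. B {\bf 522}, 301 (1998); J. A. Gracey, Phys. Rev. E {\bf 66}, 027102 (2002).
\bibitem{Gracey} J. A. Gracey, Phys. Lett. B {\bf 317}, 415 (1993); Phys. Rev. D {\bf 98}, 085012 (2018).
\bibitem{MT} S. Metayer and S. Teber, arXiv:2212.09609; arXiv:2310.07385.
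\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{CT} K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B {\bf 192}, 159 (1981); A. I. Davydychev, J. Phys. A {\bf 25}, 5587 (1992).
\bibitem{Kazakov} D. I. Kazakov, Theor. Math. Phys. {\bf 62}, 84 (1985).
\bibitem{DD} A. I. Davydychev and R. Delbourgo, J. Math. Phys. {\bf 39}, 4299 (1998).
\bibitem{Four} S. Hikami, Nucl. Phys. B {\bf 215}, 555 (1983); F. Wegner, Nucl. Phys. B {\bf 316}, 663 (1989).
\bibitem{HB} S. Hikami and E. Br\'ezin, J. Phys. A {\bf 11}, 1141 (1978).
\bibitem{Ihrig} B. Ihrig, N. Zerf, P. Marquard, I. F. Herbut, and M. M. Scherer, Phys. Rev. B {\bf 100}, 134507 (2019), arXiv:1907.08140.
\bibitem{GLR} Y. Guo, Z. Li, and K. Ren, arXiv:2611.24531.
\end{thebibliography}
\end{document}
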